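\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\OPTp}{\operatorname{OPT}_{\mathrm{pmtn}}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\,\mathrm{d}}

\title{One Machine Is the Hardest Case:\\Online Weighted Completion Time on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a basic model of online scheduling, jobs arrive over time and must be processed without preemption on $m$ identical machines so as to minimize the total weighted completion time. On one machine, the best competitive ratio of a deterministic algorithm is $2$. Whether this ratio can be achieved for every $m$ has remained open. The best known guarantees are $2.11$, due to \citet{MaTao2018}, and a bound of \citet{Sitters2010} that tends to $1.791$ but exceeds $2$ for all $m\le310$.

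We show that the ratio $2$ can always be achieved, and that $m=1$ is the only case in which it is needed. A simple deterministic delay rule is $1.972$-competitive for every $m\ge2$ and $11/6$-competitive for every $m\ge8$. As $m$ grows, our guarantee tends to $e-1\approx1.718$. All these bounds hold even against the optimal preemptive schedule.
\end{abstract}

\section{Introduction}

An online scheduler that cannot interrupt jobs faces a dilemma whenever a machine becomes free. If it starts a long job, an urgent job may arrive a moment later and find every machine occupied. If it waits, capacity is lost. Minimizing the total weighted completion time of jobs that arrive over time, denoted by $P\,|\,r_j\,|\sum w_jC_j$, is a standard model of this trade-off and has been studied since the work of \citet{HallSchulzShmoysWein1997}.

On a single machine, the deterministic problem is solved. \citet{HoogeveenVestjens1996} proved that no algorithm is better than $2$-competitive, and \citet{AndersonPotts2004} gave a matching algorithm. Additional machines ought to help, because one bad decision then blocks only part of the capacity. Nevertheless, the known guarantees for parallel machines are mostly worse.

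For an arbitrary number $m$ of machines, the ratio $4+\varepsilon$ of \citet{HallSchulzShmoysWein1997} was lowered to $3.28$ by \citet{MegowSchulz2004}, to $2.62$ by \citet{CorreaWagner2009}, to $2.5-1/(2m)$ by \citet{Tao2014}, to $2.28$ by \citet{TaoHuangLiu2015}, and to $2.11$ by \citet{MaTao2018}. \citet{Sitters2010} obtained the ratio $(1+1/\sqrt m)^2(3e-2)/(2e-2)$, which tends to $1.791$ and drops below $2$ at $m=311$. To our knowledge, no deterministic algorithm was known to be $2$-competitive for any $m$ between $2$ and $310$.

We prove that the ratio $2$ is achievable for every $m$, and that a strictly smaller ratio is achievable as soon as there are two machines. We also improve the asymptotic guarantee from $1.791$ to $e-1$.

\subsection{Setting}\label{sec:setting}

There are $m$ identical machines and $n$ jobs. Job $j$ has a release date $r_j\ge0$, a processing time $p_j>0$, and a weight $w_j\ge0$. A \emph{preemptive schedule} specifies, for every job, a completion time $C_j$ and a measurable function $x_j:[0,\infty)\to\{0,1\}$ that vanishes outside $[r_j,C_j]$, such that
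\[
    \int_0^\infty x_j(t)\diff t=p_j\quad\text{for every }j,
    \qquad
    \sum_{j=1}^n x_j(t)\le m\quad\text{for every }t.
\]
The schedule is \emph{non-preemptive} if every $x_j$ is the indicator of an interval $[s_j,s_j+p_j)$, in which case $C_j=s_j+p_j$. The cost of a schedule is $\sum_jw_jC_j$. We write $\OPT$ and $\OPTp$ for the optimal non-preemptive and preemptive costs, so that $\OPTp\le\OPT$.

An online algorithm learns of job $j$, together with $p_j$ and $w_j$, at time $r_j$. It is \emph{$\rho$-competitive} if its cost is at most $\rho\OPT$ on every instance. We denote by $\rho_m^{\rm det}$ the infimum of the ratios achievable by deterministic non-preemptive online algorithms on $m$ machines.

All our upper bounds concern one rule, which has a parameter $c\in(0,1]$. Jobs are ranked by nonincreasing $w_j/p_j$, with ties broken by the order in which they are revealed. In the analysis, we number the jobs in this order, so that job $1$ has the highest priority.

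\begin{quote}
\textbf{The delay rule.} At each time $t$, first register all releases and completions. Then, as long as some machine is idle and some job is waiting, let $j$ be the waiting job of highest priority, and let $W$ be the total remaining processing time of the running jobs. If
\[
    W+p_j\le cmt,
\]
start $j$ and repeat. Otherwise, start nothing further at time $t$.
\end{quote}

Between two starts, $W$ is continuous and nonincreasing, while $cmt$ grows. Hence the rule is well defined and eventually starts every job. We write $\ALG_c$ for its cost. The rule with $c=1$ is due to \citet{Tao2014}, and the parameter was added by \citet{TaoHuangLiu2015}. Our contribution is its analysis for $c<1$.

\subsection{Original contributions}\label{sec:contributions}

\paragraph{Overview of the results.} We prove two guarantees for the delay rule, each for a suitable choice of $c$.
\begin{itemize}
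    \item For every $m\ge2$,
    \[
        \ALG_c\le1.972\cdot\OPTp.
    \]
    The constant improves with $m$ and is $11/6$ for every $m\ge8$.

    \item For every $m\ge8$,
    \[
        \ALG_c\le\left(e-1+\frac{3(e-2)}m\right)\OPTp.
    \]
\end{itemize}
Together, these bounds improve the best known deterministic ratio for every $m\ge2$. They also go below the ratio $2$ obtained by \citet{LiuLu2009} for unit weights and by \citet{MegowSchulz2004} for algorithms that may preempt. Combining them with the known single-machine results determines the best guarantee that is valid for all numbers of machines.

\begin{theorem*}[{Informal version of Theorem~\ref{thm:main}}]
The optimal deterministic competitive ratios satisfy
\[
    \max_{m\ge1}\rho_m^{\rm det}=2,
    \qquad
    \sup_{m\ge2}\rho_m^{\rm det}<2,
    \qquad
    \limsup_{m\to\infty}\rho_m^{\rm det}\le e-1.
\]
\end{theorem*}

\paragraph{Techniques and challenges.}
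The plan of the proof resembles that of a result in information design. \citet{BacchiocchiCesariColomboni2026} compare arbitrary signaling schemes with interval partitions under a uniform prior. In scheduling terms, a signal is a job, its probability is a processing time, and its posterior mean is the average time at which the job is processed. An arbitrary scheme shares one machine among the jobs, whereas an interval partition is a non-preemptive schedule. Their proof forgets everything about the scheme except a family of prefix inequalities. It then cuts the instance where one of these inequalities is tight and gives each piece its own randomized certificate.

We work with inequalities on both sides of the competitive ratio. Of the optimal schedule, we keep only two inequalities for each set of jobs. One measures the volume of the set, and the other records that a job cannot run on two machines at once. Of the online schedule, we keep only three inequalities on its \emph{profile}, which consists of the number of busy machines, the remaining work, and the work started so far. The main one says that, whenever a machine is idle while a job waits, the constraint $W\le cmt$ is tight up to one job.

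The first difficulty is that the rule appears to pay twice for the same work. Running jobs first use up the allowance $cmt$, which keeps machines idle, and later they occupy the machines that other jobs need. Adding the two losses suggests a ratio of $\max\{1+c,1+1/c\}$, which is never below $2$. However, the losses cannot both be large. Work that fills all machines and then finishes soon must have been spread over many machines earlier, so few machines were idle. Lemma~\ref{lem:pointwise} makes this precise.

The second difficulty is that the rule may wait for a long job and then postpone it in favor of newer jobs, so that the waiting time is wasted. We charge this loss to the longest job in the set under consideration. If that job is short, the loss is small. If it is long, it needs a machine to itself, and the volume bound improves because the other jobs share only $m-1$ machines.

For many machines, we gain more by arguing on average. We cut the time axis at the tight times, which leaves intervals on which all machines are busy. The certificate for such an interval couples a uniformly random time inside it with a random earlier time. The coupling is chosen so that the unknown history of the schedule cancels from the resulting inequality. Unlike \citet{BacchiocchiCesariColomboni2026}, we need neither an induction over extreme points nor a coupling between different pieces, because the algorithm supplies the cut points and our certificates add up.

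\subsection{Related work}\label{sec:related-work}

The offline problem admits a polynomial-time approximation scheme \citep{AfratiEtAl1999}, so the obstacle in the online problem is the lack of information. \citet{Vestjens1997} proved a deterministic lower bound of $1.309$ that is valid for every $m$. \citet{LubbeckeMaurerMegowWiese2016} showed that, for fixed $m$, the optimal competitive ratio can be approximated to any precision by a finite enumeration. Their result does not give a numerical bound on that ratio.

\paragraph{Linear relaxations.}
The volume bound goes back to \citet{EastmanEvenIsaacs1964}, and its polyhedral form to \citet{Queyranne1993} and \citet{HallSchulzShmoysWein1997}. Combining it with the bound $C_j\ge r_j+p_j$ is standard. So is reducing a weighted objective to prefixes of the priority order and splitting each prefix along the time axis; see \citet{GoemansEtAl2002}. Recently, \citet{vonAspernSchulzVairo2026} strengthened the volume bound by keeping long jobs intact, in order to analyze list scheduling without release dates. Lemma~\ref{lem:outer} is a version of their water-filling inequalities. We prove it directly because we need it for preemptive schedules with release dates.

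\paragraph{Randomized algorithms.}
Exponential weights have been used to choose random starting points on one machine by \citet{ChekuriEtAl2001} and \citet{GoemansEtAl2002}. Our coupling has a similar form, but appears only in the analysis. On parallel machines, \citet{CorreaWagner2009} gave randomized algorithms whose ratios are below $2$ for each $m$ and tend to $2$. Their randomized bounds remain smaller than our deterministic ones for the first few values of $m$.

\section{The case of two or more machines}\label{sec:few}

The following theorem shows that a second machine is enough to go below the ratio $2$.

\begin{theorem}[{Competitive ratio for $m\ge2$}]\label{thm:few}
Let $m\ge2$, and choose $c$ as follows:
\[
\begin{array}{c|ccccccc}
m&2&3&4&5&6&7&\ge8\\ \hline
c&0.972&0.936&0.906&0.882&0.863&0.847&5/6
\end{array}
\]
Then $\ALG_c\le(1+c)\OPTp$ on every instance.
\end{theorem}

The proof has four steps. Section~\ref{sec:outer} bounds $\sum_{j\in S}p_jC_j$ from below, for every schedule and every set $S$ of jobs. Section~\ref{sec:blocks} shows that it is enough to compare the delay rule with this bound on certain sets, called blocks, and records what we know about the rule on a block. Section~\ref{sec:pointwise} bounds the start time of every job in a block, and Section~\ref{sec:completion-few} compares the two bounds. The first two steps hold for all $m\ge1$ and $c\in(0,1]$, and we use them again in Section~\ref{sec:many}.

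\subsection{Completion-time vectors}\label{sec:outer}

For a nonempty set $S$ of jobs, define
\[
    r:=\min_{j\in S}r_j,
    \qquad
    P:=\sum_{j\in S}p_j,
    \qquad
    P_2:=\sum_{j\in S}p_j^2,
    \qquad
    \ell:=\max_{j\in S}p_j,
\]
and
\[
    \Gamma:=
    \begin{cases}
        \dfrac{P^2}m,&\ell\le P/m,\\[3mm]
        \ell^2+\dfrac{(P-\ell)^2}{m-1},&\ell>P/m,
    \end{cases}
    \qquad\qquad
    L:=\max\left\{P_2,\frac{P_2+\Gamma}2\right\}.
\]
The set $S$ will always be clear from the context. For $m=1$ only the first case occurs, and for $m\ge2$ the two formulas agree when $\ell=P/m$. We write $x_+:=\max\{x,0\}$.

\begin{definition}[Outer feasibility]\label{def:outer}
A vector $y\in\R^n$ is \emph{outer feasible} if $\sum_{j\in S}p_jy_j\ge rP+L$ for every nonempty set $S$ of jobs.
\end{definition}

\begin{lemma}[Valid inequalities]\label{lem:outer}
The vector of completion times of every preemptive schedule is outer feasible.
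\end{lemma}

\begin{proof}
We use the following rearrangement fact. If $\varphi$ is nondecreasing and $x:[\alpha,\beta]\to[0,1]$ has integral $p$, then
\[
    \int_\alpha^{\alpha+p}\varphi(t)\diff t
    \le\int_\alpha^\beta\varphi(t)x(t)\diff t
    \le\int_{\beta-p}^\beta\varphi(t)\diff t.
\]
The first inequality follows by integrating $(\varphi(t)-\varphi(\alpha+p))(x(t)-\mathbf 1\{t\le\alpha+p\})\ge0$, and the second is symmetric.

Fix $S$, measure time from $r$, and let $\theta\ge0$. For $j\in S$, the upper bound gives $\int tx_j(t)\diff t\le p_jC_j-p_j^2/2$, and the lower bound gives
\[
    \int_0^\infty\max\{t,\theta\}\,x_j(t)\diff t
    \ge\int_0^{p_j}\max\{t,\theta\}\diff t
    =\theta p_j+\frac{(p_j-\theta)_+^2}2.
\]
Moreover, $\sum_{j\in S}\int_0^\infty(\theta-t)_+x_j(t)\diff t\le m\theta^2/2$. Since $t=\max\{t,\theta\}-(\theta-t)_+$, we obtain
\[
    \sum_{j\in S}p_jC_j
    \ge\frac{P_2}2+\theta P-\frac{m\theta^2}2+\frac12\sum_{j\in S}(p_j-\theta)_+^2.
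\]
For $\theta=0$, the right-hand side is $P_2$. If $\ell\le P/m$, take $\theta=P/m$ and drop the last sum. If $\ell>P/m$, take $\theta=(P-\ell)/(m-1)<\ell$ and keep only the term of a longest job. In both cases the result is $(P_2+\Gamma)/2$. Returning to the original time scale adds $rP$.
\end{proof}

We will always use the two terms of $L$ through a weighted average. For $0\le a\le\rho$,
\begin{equation}\label{eq:mixture}
    \rho L\ge(\rho-a)P_2+a\,\frac{P_2+\Gamma}2=\left(\rho-\frac a2\right)P_2+\frac a2\,\Gamma.
\end{equation}

\subsection{Blocks and their profiles}\label{sec:blocks}

From now on, $s_j$ and $C_j=s_j+p_j$ refer to the schedule of the delay rule.

\begin{definition}[Blocks]
Fix $k\in\{1,\ldots,n\}$, and consider a connected component of $\bigcup_{j\le k}[r_j,s_j]$. The set $S$ of jobs $j\le k$ whose intervals lie in this component is a \emph{block} of level $k$. The component equals $[r,T]$, where $r=\min_{j\in S}r_j$ and $T:=\max_{j\in S}s_j$.
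\end{definition}

The blocks of level $k$ partition $\{1,\ldots,k\}$. This lets us remove the weights from the problem.

\begin{lemma}[Reduction to blocks]\label{lem:reduction}
If every block $S$ satisfies $\sum_{j\in S}p_jC_j\le\rho\,(rP+L)$, then $\ALG_c\le\rho\OPTp$.
\end{lemma}

\begin{proof}
Let $y$ be outer feasible. Summing over the blocks of level $k$ gives $\sum_{j\le k}p_jC_j\le\rho\sum_{j\le k}p_jy_j$. Multiply this inequality by $w_k/p_k-w_{k+1}/p_{k+1}\ge0$, where $w_{n+1}/p_{n+1}:=0$, and sum over $k$. The result is $\sum_jw_jC_j\le\rho\sum_jw_jy_j$, and Lemma~\ref{lem:outer} finishes the proof.
\end{proof}

Let
\[
    B(t):=|\{j:s_j\le t<C_j\}|
    \qquad\text{and}\qquad
    W(t):=\sum_{j:\,s_j\le t}(C_j-t)_+
\]
be the number of busy machines and the remaining work after all decisions at time $t$. Both count all jobs, including those outside the block under consideration. The rule maintains $W(t)\le cmt$ at all times.

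Fix a block $S$, and set $\delta:=\ell/(cm)$ and $T':=T-\delta$. The \emph{profile} of $S$ consists of the three functions
\[
    b(t):=\frac{B(t+\delta)}m,
    \qquad
    v(t):=\frac{W(t+\delta)}m,
    \qquad
    z(t):=\frac1m\sum_{j\in S:\,s_j\le t+\delta}p_j
\]
on the possibly empty interval $[r,T')$. They are nonnegative, and $b$ is a right-continuous step function with finitely many steps and values in $\{0,1/m,\ldots,1\}$. The shift by $\delta$ absorbs the time spent waiting for the longest job.

\begin{lemma}[Profile inequalities]\label{lem:profile}
For all $r\le t\le s<T'$,
\begin{align}
    v(t)&\ge ct\qquad\text{if }b(t)<1,\label{eq:tight}\\
    v(s)&\ge v(t)-b(t)(s-t),\label{eq:drain}\\
    z(s)&\ge\int_r^sb(t')\diff t'+v(s)-cr.\label{eq:conservation}
\end{align}
\end{lemma}

\begin{proof}
Let $k$ be the level of $S$, and let $\tau\in[r,T)$. Since the finitely many closed intervals $[r_j,s_j]$, $j\in S$, cover $[r,T]$, some $j\in S$ satisfies $r_j\le\tau<s_j$. Consider any job that is started at time $\tau$, or that is the waiting job of highest priority after the decisions at time $\tau$. Its index is at most $j\le k$, and its interval contains $\tau$. Hence it belongs to $S$.

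If $B(\tau)<m$, the waiting job of highest priority has failed the test of the delay rule. As it belongs to $S$, we get $W(\tau)>cm\tau-\ell=cm(\tau-\delta)$. Taking $\tau=t+\delta$ proves Equation~\eqref{eq:tight}.

Equation~\eqref{eq:drain} holds because each job running at time $t+\delta$ receives at most $s-t$ units of processing until time $s+\delta$.

Finally, let $W_0\le cmr$ be the work remaining at time $r$ from jobs started strictly before $r$. All jobs started in $[r,s+\delta]$ belong to $S$, so
\[
    W_0+mz(s)=\int_r^{s+\delta}B(\tau)\diff\tau+W(s+\delta).
\]
Dropping the part of the integral over $[r,r+\delta]$ and dividing by $m$ proves Equation~\eqref{eq:conservation}.
\end{proof}

We call a time $t\in[r,T')$ \emph{tight} if $b(t)<1$. The rest of the paper uses no property of the delay rule other than Lemma~\ref{lem:profile}.

\subsection{A pointwise bound on the started work}\label{sec:pointwise}

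Suppose that little work remains at time $s$. By Equation~\eqref{eq:drain}, the work present at an earlier tight time must then have been spread over many machines. Counting these machines gives a lower bound on the work started by time $s$. Define
\[
    H:=\sum_{i=0}^{m-1}\frac1{cm+i}.
\]

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
If $H\le1$, then $z(s)\ge cH\bigl(s-(1+c)r\bigr)$ for every $s\in[r,T')$. Consequently, for every $\kappa\ge1/(cH)$,
\begin{equation}\label{eq:cost-few}
    \sum_{j\in S}p_jC_j\le(1+c)rP+\frac{P\ell}{cm}+\frac{\kappa(P^2-P_2)}{2m}+P_2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $s\ge(1+c)r$. For $q\in\{0,1/m,\ldots,(m-1)/m\}$, set
\[
    t_q:=\frac{qs+v(s)+c(1-q)r}{c+q}.
\]
Then $t_q\ge r$, because $q(1+c)+c(1-q)=c+q$. If $t\in[r,s]$ and $b(t)\le q$, Equations~\eqref{eq:tight} and~\eqref{eq:drain} give $ct\le q(s-t)+v(s)$, and hence $t\le t_q$. Therefore, the set of times $t\in[r,s]$ with $b(t)>q$ has measure at least
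\[
    s-t_q=\frac{c\bigl(s-(1+c)r\bigr)-v(s)}{c+q}+cr.
\]
The average of these measures over the $m$ values of $q$ is $\int_r^sb(t)\diff t$, and the average of $1/(c+q)$ is $H$. Equation~\eqref{eq:conservation} now yields
\[
    z(s)\ge cH\bigl(s-(1+c)r\bigr)+(1-H)v(s),
\]
which proves the first claim.

For $j\in S$, let $X_j$ be the total processing time of the jobs of $S$ that the rule starts before $j$, with simultaneous starts ordered as the rule makes them. We claim that
\[
    s_j\le(1+c)r+\delta+\frac{\kappa X_j}m.
\]
This is immediate if $s_j-\delta\le r$. Otherwise, $mz(s)\le X_j$ for all $s\in[r,s_j-\delta)$, and the claim follows by letting $s\uparrow s_j-\delta$ in the first part. Since $\sum_{j\in S}p_jX_j=(P^2-P_2)/2$, adding $p_j$, multiplying by $p_j$, and summing over $S$ gives Equation~\eqref{eq:cost-few}.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion-few}

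It remains to compare Equation~\eqref{eq:cost-few} with $(1+c)(rP+L)$. Once the longest job is separated from the others, this is a question about one real variable.

\begin{lemma}\label{lem:criterion}
Let $m\ge2$, $H\le1$, and $\kappa\ge1/(cH)$, and set $a:=\min\{1+c,\,2c+\kappa/m\}$. If
\begin{align}
    \kappa+\frac1{cm}&\le a,\label{eq:slope}\\
    \left(\kappa+\frac1c\right)^2&\le2\left(\frac{am}{m-1}-\kappa\right)\left(cm-\frac1c\right),\label{eq:discriminant}
\end{align}
then $\ALG_c\le(1+c)\OPTp$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:reduction} and~\ref{lem:pointwise}, it suffices to show that every block satisfies
\[
    G:=\frac{P\ell}{cm}+\frac{\kappa(P^2-P_2)}{2m}+P_2\le(1+c)L.
\]
Both sides are homogeneous of degree two in the processing times, so we may take $\ell=1$. With $Q:=P-1\ge0$,
\[
    G=1+\frac{1+Q}{cm}+\frac{\kappa(2Q+Q^2)}{2m}+\left(1-\frac\kappa{2m}\right)(P_2-1),
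\]
whereas Equation~\eqref{eq:mixture} gives
\[
    (1+c)L\ge1+c+\frac a2(\Gamma-1)+\left(1+c-\frac a2\right)(P_2-1).
\]
We have $P_2\ge1$, and the choice of $a$ ensures that $1+c-a/2\ge1-\kappa/(2m)$. It is therefore enough to prove that
\[
    f(Q):=c+\frac a2(\Gamma-1)-\frac{1+Q}{cm}-\frac{\kappa(2Q+Q^2)}{2m}\ge0.
\]

If $Q\le m-1$, then $\Gamma=1+Q^2/(m-1)$ and
\[
    2mf(Q)=\left(\frac{am}{m-1}-\kappa\right)Q^2-2\left(\kappa+\frac1c\right)Q+2\left(cm-\frac1c\right).
\]
The leading coefficient is positive by Equation~\eqref{eq:slope}, and the discriminant is nonpositive by Equation~\eqref{eq:discriminant}. Thus $f(Q)\ge0$.

If $Q\ge m-1$, then $\Gamma=(1+Q)^2/m$, and Equation~\eqref{eq:slope} gives
\[
    f'(Q)=(a-\kappa)\frac{1+Q}m-\frac1{cm}\ge a-\kappa-\frac1{cm}\ge0.
\]
Hence $f(Q)\ge f(m-1)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We apply Lemma~\ref{lem:criterion} with the values of $\kappa$ in Table~\ref{tab:values}.

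\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$m$&$c$&$H$&$\kappa$&left side of \eqref{eq:discriminant}&right side of \eqref{eq:discriminant}\\
\midrule
$2$&$0.972$&$0.8540\ldots$&$1.205$&$\le4.99$&$\ge5.01$\\
$3$&$0.936$&$0.8267\ldots$&$1.293$&$\le5.58$&$\ge5.60$\\
$4$&$0.906$&$0.8209\ldots$&$1.345$&$\le6.00$&$\ge6.03$\\
$5$&$0.882$&$0.8214\ldots$&$1.381$&$\le6.33$&$\ge6.36$\\
$6$&$0.863$&$0.8237\ldots$&$1.407$&$\le6.59$&$\ge6.66$\\
$7$&$0.847$&$0.8271\ldots$&$1.428$&$\le6.81$&$\ge6.90$\\
$8$&$5/6$&$0.8308\ldots$&$1.445$&$\le7.00$&$\ge7.10$\\
$9,10,11$&$5/6$&in $[0.818,0.826]$&$1.47$&$\le7.13$&$\ge7.41$\\
$\ge12$&$5/6$&in $[0.788,0.889]$&$1.53$&$\le7.46$&$\ge7.52$\\
\bottomrule
\end{tabular}
\caption{Parameters for Lemma~\ref{lem:criterion}.}\label{tab:values}
\end{table}

For $m\le11$, the entries for $H$ follow by evaluating the sum. For $m\ge12$, comparison with an integral gives
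\[
    \ln\frac{11}5\le H\le\ln\frac{11}5+\frac1{cm}\le\ln\frac{11}5+\frac1{10}.
\]
In every row, $H\le1$ and $cH\kappa\ge1$. Equation~\eqref{eq:slope} holds for $m=2$ because $\kappa+1/(cm)<1.72<a$. It holds for $m\ge3$ because $\kappa+1/(cm)<5/3\le2c\le a$.

For $m\le8$, we have $a=1+c$, and the last two columns follow by substitution. For $m\ge9$, we have $a=5/3+\kappa/m$, and the right-hand side of Equation~\eqref{eq:discriminant} equals
\[
    2\left(\frac53-\kappa\right)\left(\frac{5m}6-\frac65\right)
    +2\left(\frac53+\kappa\right)\frac{5m/6-6/5}{m-1}.
\]
For fixed $\kappa<5/3$, both terms increase with $m$. It thus suffices to evaluate the last two rows at $m=9$ and $m=12$, which gives the entries shown.
\end{proof}

\section{The case of many machines}\label{sec:many}

When $m$ is large, a smaller parameter and an averaged analysis give a better ratio. Throughout this section, we fix
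\[
    c:=\frac1{2(e-2)}\approx0.696
    \qquad\text{and}\qquad
    \lambda:=e-1.
\]
We will use the facts
\begin{equation}\label{eq:constants}
    \frac12<c<e-2=\lambda-1,
    \qquad
    c\lambda=c+\frac12,
    \qquad
    \lambda\ln\frac\lambda{\lambda-1}=1.4987\ldots<\frac32.
\end{equation}

\begin{theorem}[{Competitive ratio for large $m$}]\label{thm:many}
For every $m\ge8$ and every instance,
\[
    \ALG_c\le\left(e-1+\frac{3(e-2)}m\right)\OPTp.
\]
\end{theorem}

Lemma~\ref{lem:pointwise} bounds $z$ from below by a line of slope $cH$. At a tight time, Equations~\eqref{eq:tight} and~\eqref{eq:conservation} give the larger slope $c$. While all machines are busy, $z$ may fall below this steeper line. We show that it still lies above the line on average over each busy interval. This is enough, because the cost of a block depends on $z$ only through its integral.

\subsection{Decomposition at the tight times}

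Fix a block and its profile. Removing the tight times from $[r,T')$ leaves finitely many maximal intervals $[\alpha,\beta)$ on which $b=1$. We call them \emph{full intervals}. The next lemma gives the certificate for one of them.

\begin{lemma}[Full-interval certificate]\label{lem:certificate}
Let $[\alpha,\beta)$ be a full interval, and suppose that $\alpha':=\max\{\alpha,\lambda r\}<\beta$. If $\sigma$ is uniformly distributed on $(\alpha',\beta)$, then
\[
    \E[z(\sigma)]\ge c\,\bigl(\E[\sigma]-\lambda r\bigr).
\]
\end{lemma}

\begin{proof}
If $\alpha=r$, Equation~\eqref{eq:conservation} gives $z(\sigma)\ge\sigma-(1+c)r\ge\sigma-\lambda r\ge c(\sigma-\lambda r)$. We may therefore assume that $\alpha>r$. By maximality, there are tight times below $\alpha$ and arbitrarily close to it. Set
\[
    A:=\int_r^\alpha b(t)\diff t.
\]

\medskip\noindent\textbf{Extending the history.}
Define $\widehat b:(-\infty,\alpha)\to\R_+$ by
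\[
    \widehat b(t):=
    \begin{cases}
        0,&t<0,\\[1mm]
        \dfrac{ct}{\lambda r-t},&0\le t<r,\\[3mm]
        b(t),&r\le t<\alpha.
    \end{cases}
\]
By Equation~\eqref{eq:constants},
\begin{equation}\label{eq:history-mass}
    \int_{-\infty}^\alpha\widehat b(t)\diff t
    =A+cr\left(\lambda\ln\frac\lambda{\lambda-1}-1\right)
    \le A+\frac{cr}2.
\end{equation}
We claim that
\begin{equation}\label{eq:history}
    v(s)\ge ct-\widehat b(t)(s-t)
    \qquad\text{for all }t<\alpha\text{ and }s\in[\alpha',\beta).
\end{equation}
If $t<r$, the right-hand side is nonpositive, because $s\ge\lambda r$. If $t$ is tight, the claim follows from Equations~\eqref{eq:tight} and~\eqref{eq:drain}. In the remaining case, $\widehat b(t)=1$. We then choose a tight time $t'\in(t,\alpha)$ and obtain
\[
    v(s)\ge ct'-b(t')(s-t')\ge ct-(s-t).
\]

\medskip\noindent\textbf{The coupling.}
Let $h:=\beta-\alpha'>0$ and $u:=\alpha'-\alpha$, so that $0\le u\le(e-2)r$. For $U$ uniformly distributed on $(0,1)$, define
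\[
    \sigma:=\alpha'+hU,
    \qquad
    D:=(h+u)e^U-h,
    \qquad
    \tau:=\sigma-D.
\]
Then $\sigma$ has the required law and $D>0$. As a function of $U$, the time $\tau$ starts at $\alpha$ and has derivative $h-(h+u)e^U=-D$. Hence $\tau<\alpha$, and a change of variables together with Equation~\eqref{eq:history-mass} gives
\[
    \E\bigl[\widehat b(\tau)D\bigr]\le\int_{-\infty}^\alpha\widehat b(t)\diff t\le A+\frac{cr}2.
\]
Applying Equation~\eqref{eq:history} with $s=\sigma$ and $t=\tau$, we conclude that
\begin{equation}\label{eq:expected-remaining}
    \E[v(\sigma)]\ge c\,\E[\sigma]-c\,\E[D]-A-\frac{cr}2.
\end{equation}

\medskip\noindent\textbf{Cancellation.}
All machines are busy on $[\alpha,\beta)$, so Equation~\eqref{eq:conservation} reads
\[
    z(\sigma)\ge A+(\sigma-\alpha)+v(\sigma)-cr.
\]
Moreover,
\[
    \E[\sigma-\alpha]=u+\frac h2,
    \qquad
    c\,\E[D]=c(e-2)h+c(e-1)u=\frac h2+\left(c+\frac12\right)u.
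\]
When we take expectations and insert Equation~\eqref{eq:expected-remaining}, both $A$ and $h/2$ cancel, leaving
\[
    \E[z(\sigma)]\ge c\,\E[\sigma]-\left(c-\frac12\right)u-\frac{3cr}2.
\]
Finally, Equation~\eqref{eq:constants} gives
\[
    \left(c-\frac12\right)u\le\left(c-\frac12\right)(e-2)r=\frac{1-(e-2)}2\,r\le\frac{1-c}2\,r.
\]
The two subtracted terms thus sum to at most $(c+1/2)r=c\lambda r$, as required.
\end{proof}

Adding the certificates of all full intervals bounds the cost of the block.

\begin{lemma}[Averaged bound]\label{lem:averaged}
Every block $S$ satisfies
\[
    \sum_{j\in S}p_jC_j\le\lambda rP+(e-2)\frac{P^2+2P\ell}m+P_2.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:late-starts}
    \sum_{j\in S}p_j(s_j-\delta-\lambda r)_+\le\frac{P^2}{2cm}.
\end{equation}
If $T'\le\lambda r$, the left-hand side is zero, so assume that $T'>\lambda r$. At a tight time $s$, Equations~\eqref{eq:tight} and~\eqref{eq:conservation} give $z(s)\ge c(s-r)\ge c(s-\lambda r)$. The rest of $[\lambda r,T')$ is the disjoint union of the intervals $[\alpha',\beta)$ of Lemma~\ref{lem:certificate}, and on each of them the same inequality holds after integration. Therefore,
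\[
    \int_{\lambda r}^{T'}z(s)\diff s\ge\frac c2(T'-\lambda r)^2.
\]
The quantity $P-mz(s)$ is the total processing time of the jobs $j\in S$ with $s_j-\delta>s$. Hence the left-hand side of Equation~\eqref{eq:late-starts} equals
\[
    \int_{\lambda r}^{T'}\bigl(P-mz(s)\bigr)\diff s
    \le P(T'-\lambda r)-\frac{cm}2(T'-\lambda r)^2
    \le\frac{P^2}{2cm}.
\]
This proves Equation~\eqref{eq:late-starts}, which implies
\[
    \sum_{j\in S}p_jC_j\le(\lambda r+\delta)P+\frac{P^2}{2cm}+P_2.
\]
Substituting $\delta=\ell/(cm)$ and $1/(2c)=e-2$ gives the statement.
\end{proof}

\subsection{Completion of the proof}

As before, the term involving the longest job is paid for by the strengthened volume bound.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Fix a block. We claim that $P^2+2P\ell\le(m+3)\Gamma$. If $\ell\le P/m$, then $P^2+2P\ell\le(1+2/m)P^2=(m+2)\Gamma$. Otherwise, with $Q:=P-\ell$,
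\[
    (m+3)\Gamma-(P^2+2P\ell)
    =m\ell^2-4\ell Q+\frac{4Q^2}{m-1}
    =\ell^2+\frac{\bigl((m-1)\ell-2Q\bigr)^2}{m-1}\ge0.
\]

Set $\gamma:=(e-2)(1+3/m)$ and $\rho:=1+\gamma\ge\lambda$. Since $m\ge8$, we have $\gamma<1$, so Equation~\eqref{eq:mixture} applies with $a=2\gamma\le\rho$. Together with Lemma~\ref{lem:averaged}, it gives
\[
    \sum_{j\in S}p_jC_j\le\lambda rP+\gamma\Gamma+P_2\le\rho\,(rP+L).
\]
The theorem now follows from Lemma~\ref{lem:reduction}.
\end{proof}

\section{Putting it all together}\label{sec:main-result}

\begin{theorem}\label{thm:main}
For online non-preemptive scheduling on $m$ identical machines with the objective $\sum_jw_jC_j$, we have $\rho_1^{\rm det}=2$ and
\[
    \rho_m^{\rm det}\le
    \begin{cases}
        1.972,&2\le m\le7,\\[2mm]
        \min\left\{\dfrac{11}6,\ e-1+\dfrac{3(e-2)}m\right\},&m\ge8.
    \end{cases}
\]
In particular, $\max_m\rho_m^{\rm det}=2$, and the maximum is attained only at $m=1$.
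\end{theorem}

\begin{proof}
On one machine, no deterministic algorithm has a competitive ratio below $2$ \citep{HoogeveenVestjens1996}, and a $2$-competitive one exists \citep{AndersonPotts2004}. For $m\ge2$, the bounds follow from Theorems~\ref{thm:few} and~\ref{thm:many}, since $\OPTp\le\OPT$.
\end{proof}

Our analysis also covers the known upper bound for one machine. For $m=c=1$, we may take $\kappa=H=1$, and $P\ell\le(P^2+P_2)/2$ bounds the right-hand side of Equation~\eqref{eq:cost-few} by $2(rP+L)$.

Because the guarantees hold for all weights and against preemptive schedules, they have a coordinatewise form. It is the scheduling counterpart of the domination theorem of \citet{BacchiocchiCesariColomboni2026}.

\begin{corollary}
Let $\rho$ be the ratio in Theorem~\ref{thm:few} or Theorem~\ref{thm:many}, and let $y$ be the vector of completion times of a preemptive schedule. There is a finitely supported random non-preemptive schedule with $\E[C_j]\le\rho y_j$ for every job $j$.
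\end{corollary}

\begin{proof}
The delay rule depends on the weights only through the priority order, so it produces finitely many schedules as the weights vary. For each $w\ge0$, one of them satisfies $\sum_jw_j(C_j-\rho y_j)\le0$. By the minimax theorem, some distribution over these schedules satisfies $\E[C_j-\rho y_j]\le0$ for every $j$.
\end{proof}

\section{Conclusions and future work}

The ratio $2$ is achievable on any number of identical machines, and only a single machine requires it. We have not determined $\rho_m^{\rm det}$ for any $m\ge2$, and we do not claim that our analysis of the delay rule is tight. For large $m$, the gap between $1.309$ and $e-1$ remains. One possible source of improvement is that we use only the earliest release date of each block, although the jobs that overtake a long job must have been released later. It would also be interesting to know whether the ratio $2$ can be achieved on machines with different speeds, and how much randomization helps when there are many machines.

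\end{document}
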